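\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\U}{\mathcal{U}}
\DeclareMathOperator{\lk}{lk}

\begin{document}

\title[Finsler geodesic flows that are not Riemannian]{Reversible Finsler
geodesic flows on the two-sphere that are not Riemannian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we construct reversible Finsler metrics on the two-sphere whose
geodesic flow is not conjugate, even topologically, to the geodesic flow of any
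Riemannian metric. We also find open sets of reversible Finsler metrics whose
closed unit co-disc bundles are not symplectomorphic to Riemannian ones. The
obstruction combines the linking numbers of four short closed geodesics with
Loewner's inequality.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The study of geodesics on the two-sphere as a dynamical system goes back to
Jacobi, Poincar\'e and Birkhoff. Much of the theory depends only on the
variational or symplectic character of the equations and so applies to Finsler
metrics too. This leads one to ask whether Finsler metrics produce any new
flows. For nonreversible metrics they do: the examples of
A.~Katok~\cite{katok} have only two closed geodesics, while a Riemannian sphere
always has infinitely many.

For reversible metrics that argument is not available. Indeed, G.~De Philippis
et al.\ prove in~\cite{dmms} that these metrics have three simple closed
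geodesics and infinitely many closed ones, exactly as in the Riemannian case.
The question is then whether every reversible Finsler metric on $S^2$ has the
same geodesic flow, up to conjugacy, as some Riemannian metric. It belongs to
the circle of problems on the symplectic equivalence of Finsler manifolds
discussed by J.~C.~\'Alvarez Paiva in~\cite{alvarez}. On the torus it is easily
settled by comparing the area with the lengths of noncontractible closed
geodesics, but the sphere has no such curves.

Several results point towards a positive answer. All Zoll metrics with the same
period have conjugate flows (see~\cite{abhs}), and R.~Bryant shows
in~\cite{bryant} that reversible Finsler spheres of constant curvature are
Riemannian. More recently, Riemannian flows on $S^2$ have turned out to be very
flexible. A local realization theorem near the round metric is obtained
in~\cite{richness} by the Nash--Moser method, and positively curved spheres with
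positive Liouville entropy and with Bernoulli flow are constructed
in~\cite{entropy} and~\cite{bernoulli}.

Here we prove that the answer is negative. We find open sets of reversible
Finsler metrics whose flows are not $C^1$ conjugate to any Riemannian geodesic
flow, and whose closed unit co-disc bundles are not symplectomorphic to
Riemannian ones. We also find metrics for which there is not even a continuous
conjugacy. No closeness or symmetry is required of the Riemannian metric or of
the conjugacy, and the latter need not commute with the reversal of geodesics.
The examples can be taken within a factor $1\pm\delta$ of a Riemannian metric,
for any $\delta>0$.

The closest earlier work is in systolic geometry. A negative answer in the
differentiable case would follow from the conjecture that the Calabi--Croke
sphere maximizes the systolic ratio of Riemannian spheres, since there are
Finsler spheres that exceed it (see~\cite{cs}). To our knowledge, that
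conjecture is open. Its local version is proved by
F.~Balacheff~\cite{balacheff} and S.~Sabourau~\cite{sabourau}, who apply
Loewner's inequality to a branched cover of the sphere. With the same device,
A.~Jabbour and S.~Sabourau obtain in~\cite{js} sharp inequalities, Riemannian
and Finsler, for spheres with three or four punctures. The inequality that we
use is a variant of theirs.

What we add is a way of puncturing a smooth sphere that a conjugacy is forced to
respect. The punctures are four short stable closed geodesics. A conjugacy need
not preserve the fibers of the unit tangent bundle, so that, in principle, the
corresponding Riemannian geodesics could cross or be nested. We exclude this
using Birkhoff annuli~\cite{birkhoff} and linking numbers. The idea of studying
curves on a surface through the links formed by their lifts is well known; see
the work of V.~Arnold~\cite{arnold} and, for closed geodesics, of
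S.~Angenent~\cite{angenent}.

\vskip 0.3cm

The paper is organized in the following way. Section~\ref{sec:flows} reviews
Finsler geodesic flows and introduces the example that is developed throughout
the paper. Section~\ref{sec:tools} contains the topological tools. They are used
in Section~\ref{sec:necks} to prove that the punctured structure is invariant,
which is Theorem~\ref{th:marking}. In Section~\ref{sec:area} we derive a lower
bound for the area of any Riemannian model. The last two sections show that this
bound cannot be met: the differentiable and symplectic cases are
Theorem~\ref{th:smooth} and the topological case is
Theorem~\ref{th:topological}.

\section{Geodesic flows of Finsler spheres}\label{sec:flows}

In this section we fix the notation and review the ways in which two geodesic
flows can be compared.

\subsection{Reversible Finsler metrics}

\begin{definition}
A \emph{Finsler metric} on $S^2$ is a function $F:TS^2\to\R$, positively
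homogeneous of degree one, such that, off the zero section, $F$ is smooth and
positive and the fiberwise Hessian of $F^2$ is positive definite. It is
\emph{reversible} if $F(-v)=F(v)$ for all $v$.
\end{definition}

All metrics below are reversible, and a Riemannian metric $g$ is identified with
its norm $|\cdot|_g$. Let $\pi:\Sigma\to S^2$ be the bundle of oriented tangent
directions, so that $\Sigma\simeq\R P^3$. The \emph{Hilbert form}
$\lambda_F:=\frac{\partial F}{\partial v^i}dx^i$ is a contact form on $\Sigma$,
and its Reeb field $X_F$ generates the unit speed geodesic flow. The Legendre
transform identifies $(\Sigma,\lambda_F)$ with the boundary of the closed unit
co-disc bundle $D^*_F\subset T^*S^2$, with its canonical $1$-form. The
orientation of $\Sigma$ given by $\lambda_F\wedge d\lambda_F$ is independent of
$F$. The \emph{area} of $F$, in the sense of Holmes and Thompson, is
\[
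  A(F):=\frac1{2\pi}\int_\Sigma\lambda_F\wedge d\lambda_F
  =\frac1\pi\operatorname{vol}(D^*_F).
\]
It is monotone and homogeneous of degree two in $F$, and it is the usual area
when $F$ is Riemannian.

Closed geodesics are oriented and traversed once. For a closed geodesic $c$ we
write $\ell(c)$ for its length, $\hat c$ for the corresponding closed orbit in
$\Sigma$, and $\hat c^-$ for the orbit of the reversed geodesic. The orbits
$\hat c$ and $\hat c^-$ are distinct. By reversibility, two geodesic arcs that
meet either cross transversally or are parts of the same unoriented geodesic.

\begin{example}\label{ex:pillow}
Let $\Lambda:=\Z+\Z e^{i\pi/3}\subset\C$. The quotient of $\C/\Lambda$ by
$z\mapsto-z$ is a sphere with a flat metric $|\cdot|$ of area $\sqrt3/4$. It has
four cone points $p_1,\ldots,p_4$ of angle $\pi$, at mutual distance $1/2$. Near
each $p_i$ the flat metric is $d\rho^2+\frac14\rho^2d\vartheta^2$ with
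$\vartheta\in\R/2\pi\Z$. We define the smooth structure at $p_i$ by declaring
$(\rho,\vartheta)$ to be polar coordinates.

For $0<\delta<1/20$, let
\[
  N(v):=|v|\,\bigl(1-\delta\sin^2(3\arg v)\bigr).
\]
The second factor, as a function $H$ of $\arg v$, satisfies
$H+H''\geq1-18\delta>0$, so $N$ is a smooth, strongly convex and symmetric norm.
It equals $1$ on the six shortest vectors of $\Lambda$, and the other nonzero
vectors have $|v|\geq\sqrt3$. Hence
\begin{equation}\label{eq:lattice}
  N(v)\geq1\quad\text{for all } v\in\Lambda\setminus\{0\}.
\end{equation}
Since $N\leq|\cdot|$ and the two norms differ, the area $a$ of the sphere with
the singular metric $N$ satisfies
\begin{equation}\label{eq:a}
  a<\sqrt3/4 .
\end{equation}

Next we remove the singularities. Choose smooth functions $f,\psi,\chi$ on
$[0,\infty)$ such that
\begin{itemize}
\item $f(\rho)\geq\rho/2$, with $f(\rho)=\rho$ near $0$ and $f(\rho)=\rho/2$ for
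$\rho\geq1$;
\item $\psi\geq1$, with $\psi=1$ near $0$, at $4$ and on $[7,\infty)$, and
$\psi=100$ on $[2,3]\cup[5,6]$;
\item $0\leq\chi\leq1$, with $\chi=0$ on $[0,7]$ and $\chi=1$ on $[8,\infty)$.
\end{itemize}
For $0<r<1/100$, let $E_i:=\{\rho\leq8r\}$ be the disc around $p_i$. Outside
these discs, let $g_r$ be the flat metric and $F_r:=N$. In each $E_i$, let
\begin{gather*}
  g_r:=\psi(\rho/r)^2\bigl(d\rho^2+r^2f(\rho/r)^2d\vartheta^2\bigr),\\
  F_r(v):=|v|_{g_r}\bigl(1-\delta\chi(\rho/r)\sin^2(3\arg v)\bigr).
\end{gather*}
Then $F_r$ is a smooth reversible Finsler metric, and $(E_i,F_r)$ is independent
of $r$ up to scaling by $r$. Furthermore,
\begin{equation}\label{eq:Fr}
  (1-\delta)|\cdot|_{g_r}\leq F_r\leq|\cdot|_{g_r},\qquad F_r\geq N,\qquad
  A(F_r)=a+O(r^2),
\end{equation}
where the middle inequality holds away from the points $p_i$.
\end{example}

\subsection{Equivalence of geodesic flows}

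\begin{definition}
An \emph{equivalence} from $F$ to $F'$ is a homeomorphism $\Psi$ of $\Sigma$
that maps the oriented orbits of $X_F$ onto those of $X_{F'}$ and preserves the
minimal periods of closed orbits. A \emph{conjugacy} is a homeomorphism that
intertwines the two flows, including their time parameter.
\end{definition}

Every conjugacy is an equivalence. If $c$ is a closed geodesic or a geodesic
segment of $F$, we write $\Psi c$ for the corresponding one of $F'$. The first
case of the next result is due to C.~Croke and B.~Kleiner~\cite{ck}.

\begin{lemma}\label{le:area}
Assume that there is either a conjugacy from $F$ to $F'$ that is a $C^1$
diffeomorphism, or a symplectomorphism $D^*_F\to D^*_{F'}$ of manifolds with
boundary. Then there is an equivalence from $F$ to $F'$, and $A(F)=A(F')$.
\end{lemma}

\begin{proof}
In the first case let $\Psi$ be the conjugacy, $\lambda:=\lambda_F$,
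$\alpha:=\Psi^*\lambda_{F'}$ and $\omega:=\Psi^*d\lambda_{F'}$. The contractions
of $\alpha-\lambda$, $\omega$ and $d\lambda$ with $X_F$ vanish, so
$(\alpha-\lambda)\wedge\omega=(\alpha-\lambda)\wedge d\lambda=0$. The identity
$\int\lambda\wedge\omega=\int\alpha\wedge d\lambda$ holds for every smooth map
$\Psi$ by Stokes' Theorem, and for $C^1$ maps by approximation. Thus
\[
  \pm2\pi A(F')=\int\alpha\wedge\omega=\int\lambda\wedge\omega
  =\int\alpha\wedge d\lambda=\int\lambda\wedge d\lambda=2\pi A(F).
\]

In the second case the volumes agree. The restriction $\Psi$ to the boundary
preserves the orientation and satisfies $\Psi^*d\lambda_{F'}=d\lambda_F$, so it
preserves oriented orbits. Since $H^1(\Sigma;\R)=0$, the form
$\Psi^*\lambda_{F'}-\lambda_F$ is exact, and periods are preserved.
\end{proof}

\section{Some topological tools}\label{sec:tools}

In this section we express the relative position of geodesics in terms of their
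lifts to $\Sigma$. As $\Sigma$ is a rational homology sphere, disjoint
$1$-cycles have a rational linking number. It is symmetric and bilinear,
$\lk(\partial S,Z)$ is the intersection number of the $2$-chain $S$ with $Z$,
and a homeomorphism multiplies it by its degree. We fix an orientation and an
auxiliary round metric on $S^2$. They make $\Sigma$ a principal circle bundle,
whose action is denoted by $R_\theta$ and whose oriented fibers are denoted by
$\Sigma_p$.

\subsection{Birkhoff annuli}

\begin{definition}
The \emph{Birkhoff annulus} of a closed geodesic $c$ is the immersed annulus
$B_c(t,\theta):=R_\theta\hat c(t)$, for $0\leq\theta\leq\pi$. If $s$ is a compact
geodesic segment or a closed geodesic, not contained in $c$, then $n_c(s)$ is
the number of pairs $(t,\tau)$ such that $c(t)=s(\tau)$ and
$(\dot c(t),\dot s(\tau))$ is a positive basis.
\end{definition}

\begin{lemma}\label{le:annulus}
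There is a sign $\kappa$, independent of $F$ and $c$, for which the following
statements are true.
\begin{enumerate}
\item $\partial B_c=\hat c+\hat c^-$. If the lift of $s$ has no end point on
$B_c$, its intersection number with $B_c$ is $\kappa\, n_c(s)$.
\item\label{it:total} The total number of crossings of $s$ with $c$ differs from
$2n_c(s)$ by at most a constant that depends only on $c$. It equals $2n_c(s)$
when $s$ is closed.
\end{enumerate}
\end{lemma}

\begin{proof}
The orbit $\hat c^-$ is $R_\pi\hat c$ with the opposite orientation, which gives
the boundary. The intersections of the lift of $s$ with $B_c$ are the pairs
counted by $n_c(s)$. At each of them $\partial_\theta B_c$ generates the circle
action, while $(\partial_tB_c,X_F)$ projects to a positive basis. Hence they are
transversal and have the same sign.

On the sphere, the algebraic number of crossings of $s$ with $c$ is the
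difference of the winding numbers of $c$ about the end points of $s$, after
extending $s$ slightly if they lie on $c$. This proves the second statement.
\end{proof}

\begin{definition}
An equivalence $\Psi$ \emph{respects} the closed geodesic $c$ if it maps the
reverse of $c$ to the reverse of $\Psi c$.
\end{definition}

\begin{proposition}\label{prop:crossings}
Let $\Psi$ be an equivalence that respects $c$, and let
$\Omega:=\Sigma\setminus(\hat c\cup\hat c^-)$. Then
\begin{enumerate}
\item\label{it:orientation} $\Psi$ preserves the orientation of $\Sigma$ and,
consequently, all linking numbers;
\item\label{it:segments} for each compact set $K\subset\Omega$ there is $C$ such
that $|n_{\Psi c}(\Psi s)-n_c(s)|\leq C$ for every geodesic segment $s$ whose
lift has its end points in $K$;
\item\label{it:disjoint} a closed geodesic $d$ is disjoint from $c$ if and only
if $\Psi d$ is disjoint from $\Psi c$.
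\end{enumerate}
\end{proposition}

\begin{proof}
Let $\epsilon=\pm1$ be the degree of $\Psi$ and
$Y:=B_c\cup\Psi^{-1}(B_{\Psi c})$. Fix $z_0\in\Omega\setminus Y$. Given
$z\in\Omega\setminus Y$, choose a path $\beta$ in $\Omega$ from $z_0$ to $z$ and
set
\[
  \nu(z):=B_{\Psi c}\cdot\Psi(\beta)-\epsilon\,B_c\cdot\beta .
\]
For a closed path the right hand side vanishes, because the two intersection
numbers are then linking numbers with $\Psi(\hat c+\hat c^-)$ and with
$\hat c+\hat c^-$. Thus $\nu$ is well defined. Near any point that is not on its
boundary curves, a Birkhoff annulus consists of finitely many embedded sheets.
Hence $\nu$ is bounded near each point of $\Omega$, and so on a compact
neighborhood of $K$.

An orbit in $\Omega$ meets $Y$ at a discrete set of times. We may therefore
extend $s$ slightly, without changing either count, so that its end points are
not in $Y$. Lemma~\ref{le:annulus} then gives
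\[
  |n_{\Psi c}(\Psi s)-\epsilon\, n_c(s)|\leq C .
\]
By Poincar\'e recurrence, some orbit crosses a small compact disc of
$B_c\cap\Omega$ infinitely often. Taking that disc as $K$, we obtain segments
with $n_c(s)$ arbitrarily large. Since $n_{\Psi c}\geq0$, it follows that
$\epsilon=1$. This proves items~\ref{it:orientation} and~\ref{it:segments}.

Last, $d$ equals $c$ or its reverse exactly when $\Psi d$ equals $\Psi c$ or its
reverse. For any other $d$ we have
$\kappa\,n_c(d)=\lk(\hat c+\hat c^-,\hat d)$, so that
$n_c(d)=n_{\Psi c}(\Psi d)$. Item~\ref{it:disjoint} follows from
Lemma~\ref{le:annulus}.
\end{proof}

\subsection{Disjoint curves}

If $c$ and $d$ are disjoint simple closed geodesics, let $\epsilon(c,d):=1$ when
$d$ lies to the right of $c$ and $\epsilon(c,d):=-1$ otherwise.

\begin{lemma}\label{le:disjoint}
The following statements are true.
\begin{enumerate}
\item The linking number $l_0$ of two distinct fibers is independent of the
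fibers and is not zero.
\item\label{it:fiber} If a simple closed geodesic $c$ bounds a closed disc $D$
and $p\in D$, then $\hat c$ is homologous in $\pi^{-1}(D)$ to $\Sigma_p$ when
$D$ is on the left of $c$, and to $-\Sigma_p$ when it is on the right.
\item\label{it:winding} If a closed geodesic $d$ avoids $p$ and $q$, then
$\lk(\hat d,\Sigma_p)-\lk(\hat d,\Sigma_q)$ is, up to sign, the intersection
number of $d$ with a path from $p$ to $q$.
\item\label{it:pair} If $c$ and $d$ are disjoint simple closed geodesics, then
$\lk(\hat c,\hat d)=\epsilon(c,d)\,\epsilon(d,c)\,l_0$.
\item\label{it:triple} If $c,d,e$ are disjoint simple closed geodesics, then
$\lk(\hat c,\hat d)\lk(\hat d,\hat e)\lk(\hat e,\hat c)$ equals $-l_0^3$ when
one of them separates the other two, and $l_0^3$ otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
The space of pairs of distinct points is connected, so $l_0$ is well defined. A
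vector field on $S^2$ with a single zero $p$, of index two, defines a $2$-chain
bounded by $\pm2\Sigma_p$ that meets every other fiber once. Hence
$l_0=\pm1/2$.

Item~\ref{it:fiber} is the theorem of turning tangents. For
item~\ref{it:winding}, use the inverse image of the path under $\pi$, which is a
$2$-chain bounded by $\pm(\Sigma_p-\Sigma_q)$. Item~\ref{it:pair} follows from
item~\ref{it:fiber}, applied to the disjoint discs bounded by $c$ and $d$.
Finally, $\epsilon(c,d)\epsilon(c,e)=-1$ exactly when $c$ separates $d$ from
$e$, and at most one of the three curves separates the other two. This gives
item~\ref{it:triple}.
\end{proof}

\section{Necks and markings}\label{sec:necks}

In this section we single out the closed geodesics that play the role of
punctures, and prove that equivalences preserve their arrangement.

\subsection{Necks}

Near a simple closed geodesic $c$ take coordinates $(x,y)$ such that
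$c=\{y=0\}$ and $x\in\R/\ell(c)\Z$ is arc length on $c$. The second variation of
the length of the graphs $y=y(x)$ has the form
\[
  Q(y)=\int\bigl(p(x)\,y'^2+q(x)\,y^2\bigr)\,dx,\qquad p>0 .
\]

\begin{definition}
A closed geodesic $c$ has \emph{isolated length} if $\hat c$ and $\hat c^-$ are
the only orbits that have $\ell(c)$ as a period, minimal or not. A \emph{neck}
is a simple closed geodesic with isolated length for which $Q$ is positive
definite on periodic functions.
\end{definition}

For a neck, the lowest periodic eigenvalue of the Jacobi operator
$Jy:=-(py')'+qy$ is positive. By Floquet theory, $\hat c$ is then a hyperbolic
orbit.

\begin{lemma}\label{le:perturbation}
Let $c_1,\ldots,c_k$ be closed geodesics of $F$ with distinct images.
\begin{enumerate}
\item\label{it:dense} There are functions $\mu\geq1$ on $S^2$, arbitrarily
$C^\infty$-close to $1$, such that every $c_j$ is a geodesic of $\mu F$ with
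isolated length, and those $c_j$ that are simple and have $Q\geq0$ for $F$ are
necks of $\mu F$.
\item\label{it:open} If $c_j$ is a neck of $F$, every metric sufficiently
$C^\infty$-close to $F$ has a neck close to $c_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Gamma$ be the union of the curves. Choose a smooth function $u\geq0$ with
zero set $\Gamma$ and with positive transversal second derivative along some arc
of each $c_j$. We make three successive small changes, denoting the current
metric by $F$ each time.

First, replace $F$ by $(1+tu)F$ with $t>0$. Since $u$ and $du$ vanish on
$\Gamma$, the $c_j$ remain geodesics with the same lengths, and $Q$ increases by
$t\int u_{yy}(x,0)\,y^2dx$. If $Q\geq0$, its nonzero null vectors solve $Jy=0$
and cannot vanish on an arc. Thus $Q$ becomes positive definite, a property that
survives further small changes.

Second, choose a point of $c_j$ that lies on no other branch of $\Gamma$. Take
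local coordinates with $c_j=\{y=0\}$ and with $\partial_y$ in the kernel of
$\frac{\partial F}{\partial v}(\dot c_j)$ along $c_j$. Let $\phi_j\geq0$ be a
small bump function at that point with $\partial_y\phi_j=0$ on $c_j$. By the
Euler--Lagrange equations, all the curves remain geodesics of
$(1+\sum s_j\phi_j)F$. We choose $s_j>0$ so that their lengths are rationally
independent.

Third, consider again $F_t:=(1+tu)F$, for which these lengths do not depend on
$t$, and let $\ell$ be one of them. Suppose that $F_{t_0}$ has a possibly
iterated closed geodesic of length $\ell$ that is not contained in $\Gamma$.
Subdivide it into short arcs. Let $L(t,\mathbf x)$ be the length of the broken
$F_t$-geodesic whose vertices $\mathbf x$ are near the subdivision points. The
function $L$ is smooth and $\partial_tL>0$, so $\{L=\ell\}$ is locally a graph
$t=T(\mathbf x)$. The nearby closed $F_t$-geodesics of length $\ell$ give
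critical points of $T$ with critical value $t$. Countably many such
neighborhoods suffice. By Sard's Theorem, for almost every $t$ all closed
$F_t$-geodesics of length $\ell$, iterated or not, lie in $\Gamma$. Those that
lie in $\Gamma$ are iterates of the $c_j$ or of their reverses, so
item~\ref{it:dense} follows from the rational independence.

For item~\ref{it:open}, the hyperbolic orbit $\hat c_j$ has a unique
continuation. It projects to a simple closed geodesic with $Q$ positive
definite. Suppose that its length fails to be isolated along a sequence of
metrics converging to $F$. A subsequence of the offending orbits converges to an
orbit of $F$ with period $\ell(c_j)$, that is, to $\hat c_j$ or $\hat c_j^-$.
This contradicts the uniqueness of the continuation.
\end{proof}

\begin{proposition}\label{prop:simple}
Let $\Psi$ be an equivalence from $F$ to $F'$. If $c$ has isolated length, then
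$\Psi$ respects $c$. If $c$ is a neck, then $\Psi c$ is simple.
\end{proposition}

\begin{proof}
The only orbits of $F'$ with minimal period $\ell(c)$ are $\Psi(\hat c)$ and
$\Psi(\hat c^-)$. The reverse of the first is a different orbit with that
period, so it is the second.

Now let $c$ be a neck and $V$ a small closed tubular neighborhood of $\hat c$,
disjoint from $\hat c^-$. We claim that a geodesic segment that is not contained
in $c$, and whose lift stays in $V$, meets $c$ at most once. Such a segment is a
graph $y(x)$ over an interval of $\R$, and $y$ solves a second order equation
whose linearization at $y=0$ is $Jy=0$. Hence $y$ solves a linear equation
\[
  \tilde Jy:=Jy+b_1(x)y'+b_0(x)y=0,
\]
where $b_0$ and $b_1$ are uniformly small if $V$ is small. Let $e>0$ be the
first periodic eigenfunction of $J$. Since $Je>0$, we have $\tilde Je>0$ for
small $V$. If $y$ had two consecutive zeros, then $y/e$ or $-y/e$ would have a
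positive maximum $m$ between them. At that point the function $me\mp y$ would
have a local minimum equal to zero, so that $\tilde J(me\mp y)\leq0$. This
contradicts $\tilde J(me\mp y)=m\tilde Je>0$ and proves the claim.

Choose $z\notin\hat c$ on the local stable manifold of $\hat c$, with forward
orbit in the interior of $V$, and points $z_k\to z$ off that manifold. Let $s_k$
be the geodesic segment from $z_k$ until its lift first reaches $\partial V$.
The end points of these lifts lie in a compact set disjoint from
$\hat c\cup\hat c^-$, and $n_c(s_k)\leq1$. By Proposition~\ref{prop:crossings},
$n_{\Psi c}(\Psi s_k)$ is bounded.

On the other hand, the lifts of $s_k$ come arbitrarily close to $\hat c$. So the
lifts of $\Psi s_k$ come arbitrarily close to $\Psi(\hat c)$ while their end
points stay away from it, and $\Psi s_k$ follows $\Psi c$ for arbitrarily many
turns. If $\Psi c$ had a self-intersection, each turn would cross each of two
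transversal branches while following the other. One of these two crossings is
counted by $n_{\Psi c}$, so $n_{\Psi c}(\Psi s_k)$ would be unbounded.
\end{proof}

\subsection{Markings}

\begin{definition}
A \emph{marking} of $F$ consists of four simple closed geodesics
$c_1,\ldots,c_4$ that bound pairwise disjoint closed discs $D_1,\ldots,D_4$. We
denote by $P$ the complement of the interiors of these discs. A closed curve in
$P$ is \emph{balanced} if its class in $H_1(P;\Z/2)$ is $[c_i]+[c_j]$ for some
$i\neq j$.
\end{definition}

Every class in $H_1(P;\Z/2)$ has the form $\sum w_i[c_i]$, where the
$w_i\in\Z/2$ are determined up to a common constant, and $w_i+w_j$ is its
intersection number with an arc from $c_i$ to $c_j$. A curve is balanced exactly
when no three of the $w_i$ are equal.

\begin{theorem}\label{th:marking}
Let $c_1,\ldots,c_4$ be a marking of $F$ that consists of necks, and let $\Psi$
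be an equivalence from $F$ to $F'$. Then $\Psi c_1,\ldots,\Psi c_4$ is a marking
of $F'$. Furthermore, a closed geodesic $d$ of $F$ is balanced if and only if
$\Psi d$ is balanced.
\end{theorem}

\begin{proof}
Orient each $c_i$ so that $D_i$ is on its left. By
Propositions~\ref{prop:crossings} and~\ref{prop:simple}, the curves $\Psi c_i$
are simple and pairwise disjoint, and $\Psi$ preserves linking numbers. No $c_i$
separates two of the others. By item~\ref{it:triple} of
Lemma~\ref{le:disjoint}, the same holds for the $\Psi c_i$. Thus each $\Psi c_i$
bounds a disc that misses the other three curves, and these four discs are
pairwise disjoint. By item~\ref{it:pair} of the same Lemma, they are either all
on the left or all on the right of their boundaries.

Consider any marking whose discs are all on the same side, and points $p_i$ in
their interiors. Let $d$ be a closed geodesic disjoint from the four curves, and
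put $m_i:=\lk(\hat d,\hat c_i)$. Whenever $d$ misses $D_i$, item~\ref{it:fiber}
of Lemma~\ref{le:disjoint} gives $m_i=\pm\lk(\hat d,\Sigma_{p_i})$, with a sign
independent of $i$. Now we use item~\ref{it:winding}. If $d$ lies in one of the
discs, three of the $m_i$ are equal. If $d$ lies in $P$, then $m_i-m_j$ is an
integer congruent to $w_i+w_j$ modulo $2$.

A balanced closed geodesic cannot touch $\partial P$, because it would then
coincide with a boundary curve. Therefore, a closed geodesic is balanced if and
only if it is disjoint from the four curves and no three of the $m_i$ are
congruent modulo $2$. Both conditions hold for $d$ exactly when they hold for
$\Psi d$.
\end{proof}

\begin{example}\label{ex:necks}
Continuing with Example~\ref{ex:pillow}, let $F$ satisfy $F_r\leq F\leq2F_r$ and
let $W_i:=\{2r\leq\rho\leq6r\}\subset E_i$. The circle $\rho=4r$ has $F$-length
at most $8\pi r<26r$. A noncontractible closed curve in $W_i$ that meets
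$\partial W_i$ has flat length at least $r$ in the region where $\psi=100$, so
its $F$-length is at least $100r$.

Hence a shortest noncontractible closed curve $c_i$ in $W_i$ lies in the
interior, and is a closed geodesic with $\ell(c_i)<26r$. It is simple, since a
self-intersection would split it into two shorter loops, one of them
noncontractible. It has $Q\geq0$, and it bounds a disc $D_i\subset E_i$ around
$p_i$. These four curves are a marking of $F$.
\end{example}

\section{The area of a marked Riemannian sphere}\label{sec:area}

In this section we prove the inequality that separates Riemannian metrics from
general ones. It is an adaptation to geodesic boundaries of the inequality for
spheres with four punctures in~\cite{js}.

Given a marking, let $\tilde P\to P$ be the double cover that is nontrivial over
each boundary curve. Attaching a disc to each of the four boundary curves of
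$\tilde P$ produces an orientable surface $T$ with Euler characteristic zero,
that is, a torus.

\begin{lemma}\label{le:cover}
A closed curve in $P$ is balanced if and only if it lifts to a closed curve in
$\tilde P$ whose class in $H_1(T;\Z/2)$ is not zero.
\end{lemma}

\begin{proof}
The curve has a closed lift exactly when $\sum w_i=0$. Choose disjoint arcs in
$P$ from $c_1$ to $c_2$ and from $c_1$ to $c_3$. Their inverse images, completed
by diameters of the attached discs, are two closed curves in $T$ that cross
once. Hence they form a basis of $H_1(T;\Z/2)$. A closed lift has intersection
numbers $w_1+w_2$ and $w_1+w_3$ with them. When $\sum w_i=0$, both vanish if all
the $w_i$ are equal, and they do not both vanish if the curve is balanced. These
are the only two possibilities.
\end{proof}

We use Loewner's inequality in the following form (see~\cite{pu}): a Riemannian
torus of area $A$ contains a simple noncontractible closed curve whose length
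satisfies $\ell^2\leq2A/\sqrt3$.

\begin{proposition}\label{prop:loewner}
If $c_1,\ldots,c_4$ is a marking of a Riemannian metric $g$, there is a balanced
closed geodesic $d$ such that
\[
  \frac{\sqrt3}{4}\,\ell(d)^2\leq A(g)+\frac1\pi\sum_{i=1}^4\ell(c_i)^2 .
\]
\end{proposition}

\begin{proof}
Let $d$ be a shortest balanced curve in $P$. Since $\partial P$ is geodesic, $d$
is a geodesic. It is traversed once, since a curve with a balanced iterate is
itself balanced.

Lift $g$ to $\tilde P$, and make the attached discs round hemispheres with
equators of length $2\ell(c_i)$. This gives a continuous Riemannian metric on
$T$, with area
\[
  A_T\leq2A(g)+\frac2\pi\sum_{i=1}^4\ell(c_i)^2 .
\]
Let $\eta>0$. Applying Loewner's inequality to a smooth approximation of this
metric, we find a closed curve with $\ell^2\leq2A_T/\sqrt3+\eta$. It is simple
and noncontractible, so its class modulo $2$ is not zero. We may take it
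transversal to $\partial\tilde P$.

Each of its arcs in a hemisphere can be replaced by an arc of the equator that
is no longer, and this does not change the class in $T$. By
Lemma~\ref{le:cover}, the resulting curve projects to a balanced curve in $P$.
Thus $\ell(d)^2\leq2A_T/\sqrt3+\eta$, and we let $\eta\to0$.
\end{proof}

\begin{corollary}\label{cor:area}
With the notation of Examples~\ref{ex:pillow} and~\ref{ex:necks}, let
$F\geq F_r$. Assume that, for each $i$, $F$ has a neck $c_i\subset W_i$ that is
noncontractible in $W_i$ and has $\ell(c_i)<26r$. If there is an equivalence
from $F$ to a Riemannian metric $g$, then
\[
  A(g)\geq\frac{\sqrt3}{4}-900\,r^2 .
\]
\end{corollary}

\begin{proof}
The $c_i$ are a marking of $F$, and $\tilde P\subset T$ can be identified with
the inverse image of $P$ in $\C/\Lambda$. By Lemma~\ref{le:cover}, a balanced
curve lifts to a path in $\C$ whose end points differ by a nonzero vector of
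$\Lambda$. By~\eqref{eq:lattice} and $F\geq N$, its length is at least $1$.

By Theorem~\ref{th:marking}, $g$ has a marking whose curves are shorter than
$26r$ and whose balanced closed geodesics have length at least $1$. The result
follows from Proposition~\ref{prop:loewner}, since $4\cdot26^2/\pi<900$.
\end{proof}

\section{Nonexistence of Riemannian models: differentiable case}
\label{sec:smooth}

In this section we treat the equivalences that are known to preserve area. The
$C^0$ topology on Finsler metrics is that of uniform convergence of their
ratios.

\begin{theorem}\label{th:smooth}
For each $\delta>0$ there are a Riemannian metric $g_0$ on $S^2$, a nonempty
$C^0$-open set $\U$ of reversible Finsler metrics satisfying
$(1-\delta)|\cdot|_{g_0}\leq F\leq(1+\delta)|\cdot|_{g_0}$, and a subset
$\U_0\subset\U$, open and dense in the $C^\infty$ topology, with the following
property. For every $F\in\U_0$ and every Riemannian metric $g$ on $S^2$,
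\begin{enumerate}
\item\label{it:conj} the geodesic flows of $F$ and $g$ are not conjugate by a
$C^1$ diffeomorphism;
\item\label{it:strict} there is no diffeomorphism $\Psi$ of $\Sigma$ with
$\Psi^*\lambda_g=\lambda_F$;
\item\label{it:sympl} the closed unit co-disc bundles $D^*_F$ and $D^*_g$ are
not symplectomorphic.
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume that $\delta<1/20$. By~\eqref{eq:a} and~\eqref{eq:Fr}, there are
$0<\eta<\delta$ and $r>0$ such that
\begin{equation}\label{eq:gap}
  (1+\eta)^2A(F_r)<\frac{\sqrt3}{4}-900\,r^2 .
\end{equation}
Let $g_0:=g_r$, and let $\U$ be the set of metrics with $F_r<F<(1+\eta)F_r$ off
the zero section. Let $\U_0$ consist of those $F\in\U$ that have, for each $i$,
a neck of length less than $26r$ that lies in the interior of $W_i$ and is
noncontractible there. By Example~\ref{ex:necks} and
Lemma~\ref{le:perturbation}, $\U_0$ is dense and open in $\U$.

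Let $F\in\U_0$. If item~\ref{it:conj} or item~\ref{it:sympl} failed,
Lemma~\ref{le:area} would give an equivalence from $F$ to $g$, together with
$A(g)=A(F)\leq(1+\eta)^2A(F_r)$. By~\eqref{eq:gap}, this contradicts
Corollary~\ref{cor:area}. A diffeomorphism as in item~\ref{it:strict} is a
conjugacy, so that item follows from item~\ref{it:conj}.
\end{proof}

\section{Nonexistence of Riemannian models: topological case}
\label{sec:topological}

The proof of Lemma~\ref{le:area} does not apply to a conjugacy that is only
continuous. In this section we replace it with an upper bound for the area,
obtained by counting crossings with finitely many closed geodesics.

\subsection{An upper bound for the area}

\begin{definition}
A \emph{net of rate $\sigma>0$} for $F$ consists of finitely many closed
geodesics $b_j$, with distinct images, and weights $w_j>0$, such that every
geodesic segment of length $1$ satisfies $\sum_jw_jk_j>\sigma$. Here $k_j$ is
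the number of transversal crossings of $b_j$ with the interior of the segment.
The \emph{mass} of the net is $M:=\frac2\pi\sum_jw_j\ell(b_j)$.
\end{definition}

Transversal crossings persist under perturbation and $\Sigma$ is compact. So a
net for $F$ is also a net, with the same rate, for every sufficiently
$C^\infty$-close metric that has the $b_j$ as geodesics.

\begin{proposition}\label{prop:crofton}
Assume that $F$ has a net of rate $\sigma$ and mass $M$ whose geodesics have
isolated lengths. If there is a conjugacy $\Psi$ from $F$ to a Riemannian metric
$g$, then $A(g)\leq M/\sigma$.
\end{proposition}

\begin{proof}
Let $\gamma_j:=\Psi b_j$, and let $s_{z,t}$ be the $g$-geodesic segment of
length $t$ with initial direction $z$. The flux of $\lambda_g\wedge d\lambda_g$
through $B_{\gamma_j}$ is $\int_{B_{\gamma_j}}|d\lambda_g|=2\ell(\gamma_j)$. By
the ergodic theorem, the limit
\[
  \bar n_j(z):=\lim_{t\to\infty}\frac1t\,n_{\gamma_j}(s_{z,t})
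\]
exists almost everywhere, and its mean for the Liouville probability measure is
$\ell(b_j)/(\pi A(g))$.

Take $z$ such that these limits exist, $z$ is recurrent, and $z$ is not tangent
to any $\gamma_j$. Almost every $z$ has these properties. Let $t_k\to\infty$ be
times at which its orbit converges to $z$. The $F$-segment corresponding to
$s_{z,t_k}$ also has length $t_k$, so its weighted number of crossings with the
$b_j$ is at least $\sigma(t_k-1)$. By Proposition~\ref{prop:simple}, $\Psi$
respects every $b_j$. Item~\ref{it:total} of Lemma~\ref{le:annulus} and
item~\ref{it:segments} of Proposition~\ref{prop:crossings} then give
\[
  \sum\nolimits_jw_j\,n_{\gamma_j}(s_{z,t_k})\geq\frac\sigma2\,t_k-C,
\]
with $C$ independent of $k$. Hence $\sum_jw_j\bar n_j\geq\sigma/2$ almost
everywhere. Taking means, we obtain $M/(2A(g))\geq\sigma/2$.
\end{proof}

\subsection{A net for the example}

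\begin{lemma}\label{le:net}
Let $\delta$ in Example~\ref{ex:pillow} be sufficiently small, and let
$0<\eta<1$. Then, for all sufficiently small $r$, the metric $F_r$ has a net of
rate $1-\eta$ and mass at most $(1+\eta)^2a+O(r)$, none of whose geodesics is
contained in a disc $E_i$.
\end{lemma}

\begin{proof}
We first take care of the flat region. Every symmetric convex polygon is a sum
of segments. So there are pairwise nonproportional primitive vectors
$\xi_1,\ldots,\xi_k$ of the lattice dual to $\Lambda$, and numbers $a_j>0$, such
that
\[
  N\leq N':=\sum\nolimits_ja_j|\xi_j|\leq(1+\eta)N .
\]
Let $\alpha:=\sum a_j$ and fix an even integer $m>12\alpha/\eta$. The lines
$m\xi_j\in\frac12+\Z$ form a family that is invariant under $\Lambda$ and under
$z\mapsto-z$, and that avoids $\frac12\Lambda$. For small $r$ they project to
$m/2$ closed geodesics of $F_r$ outside the discs $E_i$. Each has length
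$N(v_j)$, where $v_j$ generates $\Lambda\cap\ker\xi_j$. We give each of them the
weight $a_j/m$.

The interior of a straight segment with displacement $v$ crosses the $j$-th
family transversally at least $m|\xi_j(v)|-1$ times. Hence a straight segment of
$N$-length $t$ has a weighted number of crossings at least $t-\alpha/m$.

To estimate the mass, use coordinates in which $\Lambda=\Z^2$. The dual unit
ball of $N$ then has area $2\pi a$. That of $N'$ is
$\sum_j[-a_j\xi_j,a_j\xi_j]$, whose area is
\[
  4\sum\nolimits_{i<j}a_ia_j|\det(\xi_i,\xi_j)|=2\sum\nolimits_ja_jN'(v_j).
\]
Therefore, the mass of these geodesics is
\[
  \frac1\pi\sum\nolimits_ja_jN(v_j)\leq\frac1\pi\sum\nolimits_ja_jN'(v_j)
  \leq(1+\eta)^2a .
\]

Next we take care of the discs. The reflection of $\C$ in the horizontal line
through a lift of $p_i$ induces an orientation reversing isometric involution of
$(S^2,F_r)$. Its fixed set is a closed geodesic $e_i$ that contains a meridian
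of $E_i$, and whose length is bounded independently of $r$. We claim that there
is $\tau$, independent of $r$, such that the interior of every geodesic segment
of length $r\tau$ in $E_i$ crosses that meridian transversally.

By scaling, it is enough to prove the claim for one value of $r$. If it failed,
there would be a complete geodesic in $E_i$ with no such crossing. For small
$\delta$, the circles $\rho=\text{constant}$ with $7r\leq\rho\leq8r$ are
strictly convex, as they are for $\delta=0$. A limit of time translates of our
geodesic attains the supremum of $\rho$, so that supremum is less than $7r$. In
this region $F_r=g_r$ is a metric of revolution. Meridians leave the region, so
the Clairaut constant of the geodesic is not zero. Then $\dot\vartheta$ is
bounded away from zero, and the geodesic crosses every meridian transversally.
This contradiction proves the claim.

Add the distinct curves among the $e_i$ to the family, with weight $r\tau$. This
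adds $O(r)$ to the mass. A segment of length $t$ in $E_i$ now has a weighted
number of crossings at least $t-r\tau$.

A straight segment between consecutive visits to the discs has length at least
$1/4$. So a geodesic segment of length $1$ splits into at most six straight
pieces and at most five pieces in the discs. Its weighted number of crossings is
at least $1-6\alpha/m-5r\tau$, which exceeds $1-\eta$ for small $r$.
\end{proof}

\begin{theorem}\label{th:topological}
For each $\delta>0$ there is a smooth reversible Finsler metric $F$ on $S^2$,
within a factor $1\pm\delta$ of a Riemannian metric, whose geodesic flow is not
conjugate by any homeomorphism to the geodesic flow of a Riemannian metric on
$S^2$.
\end{theorem}

\begin{proof}
Decrease $\delta$ so that Lemma~\ref{le:net} applies. By~\eqref{eq:a}, we can
choose $\eta$, and then $r$, so that the net of that Lemma has rate $\sigma$ and
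mass $M$ with
\begin{equation}\label{eq:gap2}
  \frac M\sigma<\frac{\sqrt3}{4}-900\,r^2 .
\end{equation}
Apply Lemma~\ref{le:perturbation} to the geodesics of the net together with the
four curves that Example~\ref{ex:necks} provides for $F_r$. We obtain a metric
$F\geq F_r$, as close to $F_r$ as we wish, for which the four curves are necks
shorter than $26r$ and the geodesics of the net have isolated lengths. If $F$ is
close enough to $F_r$, the latter still form a net of rate $\sigma$
and~\eqref{eq:gap2} still holds.

If there were a conjugacy from $F$ to a Riemannian metric $g$,
Proposition~\ref{prop:crofton} would give $A(g)\leq M/\sigma$.
By~\eqref{eq:gap2}, this contradicts Corollary~\ref{cor:area}.
\end{proof}

\begin{remark}
Two related questions are not answered by these arguments. Necks have no
conjugate points, so we do not decide whether every reversible Finsler sphere
of positive flag curvature has a Riemannian model. Also,
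item~\ref{it:sympl} of Theorem~\ref{th:smooth} uses the behavior of the
symplectomorphism on the boundary, so it does not cover symplectomorphisms
between the open co-disc bundles.
\end{remark}

\end{document}
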